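\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Threshold Ramsey multiplicity for odd cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey number $r(H)$ is the order of the smallest complete graph whose edges cannot be two-colored without creating a monochromatic $H$, and the threshold Ramsey multiplicity $m(H)$ is the number of monochromatic copies that are unavoidable at this order. Conlon, Fox, Sudakov, and Wei used the regularity lemma and a stability argument to show that $m(C_k)\geq (ck)^k$ for all odd $k$, where $c>0$ is an absolute constant. We give a short, elementary, and self-contained proof, with $c=2^{-13}$. It rests on showing that a monochromatic $C_k$ can be found by looking at the colors of only $12k$ edges.
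\end{abstract}

\section{Introduction}

Given a graph $H$, its \emph{Ramsey number} $r(H)$ is the least $n$ for which a monochromatic copy of $H$ appears in every red/blue coloring of the edges of $K_n$. The Ramsey numbers of cycles were found by Bondy and Erd\H{o}s~\cite{BE}, Rosta~\cite{Ros}, and Faudree and Schelp~\cite{FS}. In particular, the cycle $C_k$ on $k$ vertices has $r(C_k)=2k-1$ whenever $k\geq5$ is odd.

Once one monochromatic copy is forced, there may have to be many. Harary and Prins~\cite{HP} proposed the following parameter and asked for its value on paths and cycles.

\begin{definition}
The \emph{threshold Ramsey multiplicity} $m(H)$ is the largest integer $m$ such that every red/blue edge-coloring of $K_{r(H)}$ has at least $m$ monochromatic copies of $H$.
\end{definition}

For odd $k$, Rosta and Sur\'anyi~\cite{RS} gave a lower bound on $m(C_k)$ of the form $2^{ck}$, which K\'arolyi and Rosta~\cite{KR} raised to $k^{ck}$. Conlon, Fox, Sudakov, and Wei then proved the theorem below. They treated paths and even cycles separately in~\cite{CFSW2}.

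\begin{theorem}[\cite{CFSW}]\label{thm:main}
For some absolute constant $c>0$, the bound $m(C_k)\geq(ck)^k$ holds for all odd $k$.
\end{theorem}

Only the value of $c$ can be improved. Indeed, join two blue cliques by red edges, so that there is no red odd cycle. If both cliques have $k-1$ vertices, this coloring shows that $r(C_k)\geq 2k-1$. If they have $k$ and $k-1$ vertices, it shows that $m(C_k)\leq (k-1)!/2$ for odd $k\geq5$. Huang, Lu, Yang, and Chen~\cite{HLYC} recently proved that the latter bound is attained for all large odd $k$, as was conjectured in~\cite{CFSW}. The proofs in~\cite{CFSW} and~\cite{HLYC} both use Szemer\'edi's regularity lemma, estimates for the number of long cycles in a regular partition, and a separate analysis of colorings close to the one above.

Our purpose is to prove Theorem~\ref{thm:main} without any of these ingredients, though we do not recover the exact result of~\cite{HLYC}. We replace the task of counting cycles by that of finding a single cycle quickly. Suppose that the coloring is hidden, and that a \emph{query} reveals the color of one edge of our choice.

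\begin{theorem}\label{thm:query}
For every odd $k\geq5$, there is a deterministic strategy which finds a monochromatic $C_k$ in any red/blue edge-coloring of $K_{2k-1}$ using at most $12k$ queries.
\end{theorem}

Such a strategy has at most $2^{12k}$ possible outputs. By symmetry, this forces at least a $2^{-12k}$ fraction of all $k$-cycles to be monochromatic, and Theorem~\ref{thm:main} follows.

In the language of~\cite{BC,CFGH}, Theorem~\ref{thm:query} is a linear bound on a restricted online Ramsey number. Linear bounds were known when the supply of vertices is unlimited (see~\cite{BDV}), but our application leaves no vertices to spare. The moves in our strategy have classical sources. Growing a red path and a blue path together, one vertex at a time, is an idea of Gerencs\'er and Gy\'arf\'as~\cite{GG}, which Gy\'arf\'as~\cite{Gy} combined with edge exchanges to obtain fast algorithms for finding long monochromatic paths and cycles. The chord arguments in Sections~\ref{sec:two} and~\ref{sec:one} adapt those of Bondy and Erd\H{o}s~\cite{BE} and K\'arolyi and Rosta~\cite{KR01}. Our contribution is to arrange these moves so that they reach the exact length $k$ in $O(k)$ queries, and to observe that this is enough for Theorem~\ref{thm:main}. No outside results are used.

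\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries}

A \emph{strategy} is a rule which, given the answers received so far, either names the next edge to be queried or stops and outputs a subgraph. Whenever a description below leaves a choice open, it is settled by some fixed rule depending only on the previous answers.

All of our counting is contained in the following observation. It combines the usual averaging argument for Ramsey multiplicity~\cite{Er} with a count of answer sequences, as used for a different purpose in~\cite{CFS}.

\begin{lemma}\label{lem:average}
Suppose that some strategy finds a monochromatic copy of $H$ in every red/blue edge-coloring of $K_n$ using at most $q$ queries. Then, in every such coloring, at least a $2^{-q}$ fraction of the copies of $H$ in $K_n$ are monochromatic.
\end{lemma}

\begin{proof}
The strategy is a binary decision tree of depth at most $q$, so the family $\mathcal F$ of copies of $H$ that it can output has at most $2^q$ members. Every coloring makes some member of $\mathcal F$ monochromatic.

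Fix a coloring $\chi$, let $p$ be the fraction of copies of $H$ which are monochromatic in $\chi$, and let $\pi$ be a uniformly random permutation of the vertices. By considering the coloring $uv\mapsto\chi(\pi(u)\pi(v))$, we see that there is always some $F\in\mathcal F$ for which $\pi(F)$ is monochromatic in $\chi$. For each fixed $F$, this event has probability $p$, since $\pi(F)$ is a uniformly random copy of $H$. The union bound gives $1\leq 2^qp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:query}]
We take $c=2^{-13}$. Since $m(C_k)\geq1$ by definition, we may assume that $k\geq5$. Theorem~\ref{thm:query} and the coloring in the introduction show that $r(C_k)=2k-1$. Hence, by Lemma~\ref{lem:average},
\[
m(C_k)\geq 2^{-12k}\cdot\frac{(2k-1)(2k-2)\cdots k}{2k}\geq 2^{-12k}\cdot\frac{k^k}{2^k}=(ck)^k. \qedhere
\]
\end{proof}

\subsection{The approximation lemma}

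From now on, $k\geq5$ is odd and we work in a hidden coloring of $K_{2k-1}$. The strategy begins by finding a cycle of almost the right length.

\begin{lemma}\label{lem:approx}
With at most $6k$ queries, one can find a monochromatic cycle of length $k$, $k+1$, or $k+2$.
\end{lemma}

This is proved in Section~\ref{sec:approx}. Before that, we show how to pass from length $k+2$ to length $k$ or $k+1$ with $k$ queries (Lemma~\ref{lem:two}), and from length $k+1$ to length $k$ with $5k$ queries (Lemma~\ref{lem:one}). Running the three stages in turn, and skipping any that is not needed, proves Theorem~\ref{thm:query}.

\subsection{The case of a cycle of length $k+2$}\label{sec:two}

\begin{lemma}\label{lem:two}
Given a monochromatic $C_{k+2}$, one can find a monochromatic $C_k$ or $C_{k+1}$ with $k$ further queries.
\end{lemma}

\begin{proof}
Say the given cycle $x_0x_1\dots x_{k+1}$ is red. Query the edges of the $k$-cycle
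\[
x_1\ \ x_4x_6\dots x_{k+1}\ \ x_2\ \ x_5x_7\dots x_k,
\]
which omits only $x_0$ and $x_3$. If they are all blue, we are done. Each of them joins two vertices at distance $2$ or $3$ along the red cycle, so a red one shortens that cycle to length $k+1$ or $k$.
\end{proof}

\subsection{The case of a cycle of length $k+1$}\label{sec:one}

\begin{lemma}\label{lem:one}
Given a monochromatic $C_{k+1}$, one can find a monochromatic $C_k$ with at most $5k$ further queries.
\end{lemma}

\begin{proof}
Say the given cycle $x_0x_1\dots x_k$ is red, and read indices modulo the even number $k+1$. Query all the \emph{short chords} $x_ix_{i+2}$. A red one gives a red $C_k$, so we may assume that all are blue. They form two disjoint blue cycles of length $(k+1)/2$, one on the even indices and one on the odd indices.

We try to insert the other $k-2$ vertices into these blue cycles one at a time, stopping if either cycle reaches length $k$. Until then, each cycle has received fewer than $(k-1)/2$ vertices, so it still contains a short chord. To insert a vertex $z$, pick a short chord in each cycle and query the four edges from $z$ to their ends. If $z$ is joined in blue to both ends of one of these chords, replace that chord by the two edges through $z$. If no insertion fails, then one of the two cycles does reach length $k$, because there are $2k-1$ vertices in all.

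We may therefore assume that the insertion of some vertex $z$ fails. We have then found two red neighbors of $z$, one of even index and one of odd index. After rotating and possibly reflecting the labels, these are $x_0$ and $x_t$, where $t$ is odd and $1\leq t\leq k-2$. Query the five edges
\[
e_1=x_1x_{t+3},\qquad e_2=x_{t-1}x_{-3},\qquad e_3=x_{-1}x_3,\qquad e_4=x_0x_5,\qquad e_5=x_{-2}x_1 .
\]
Write $R(i,j)$ for the red path $x_ix_{i+1}\dots x_j$ and $B(i,j)$ for the blue path $x_ix_{i+2}\dots x_j$, each being a single vertex if $x_i=x_j$. Every row of the following table lists two disjoint paths. Join their first vertices to each other and their last vertices to each other, using the red path $x_0zx_t$ to join $x_0$ to $x_t$ in the first two rows and single edges everywhere else. The result is a $k$-cycle, which is monochromatic if the condition in that row holds.
\begin{center}
\begin{tabular}{llll}
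\toprule
Condition & First path & Second path & Unused $x_i$\\
\midrule
$e_1$ red & $R(1,t)$ & $R(t+3,0)$ & $x_{t+1},\,x_{t+2}$\\
$e_2$ red & $R(0,t-1)$ & $R(t,-3)$ & $x_{-2},\,x_{-1}$\\
$e_1,e_2,e_3$ blue & $x_1\,x_{-1}\,B(3,-3)$ & $B(t+3,t-1)$ & $x_{t+1}$\\
$e_3,e_4$ red & $R(0,3)$ & $R(5,-1)$ & $x_4$\\
$e_3,e_5$ red & $R(-1,1)$ & $R(3,-2)$ & $x_2$\\
$e_4,e_5$ blue & $B(0,-2)$ & $B(5,1)$ & $x_3$\\
\bottomrule
\end{tabular}
\end{center}
If $e_3$ is blue, then one of the first three conditions holds. If $e_3$ is red, then one of the last three holds. We have thus found a monochromatic $C_k$, using at most $(k+1)+4(k-2)+5\leq5k$ queries.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:approx}}\label{sec:approx}

Call a cycle \emph{split} if all of its edges have been queried and it is either monochromatic or the union of a red path and a blue path. Call it \emph{balanced} if, in addition, it has at most $k$ edges of each color. Querying any triangle gives a balanced cycle. We add the remaining vertices one at a time, using the following two steps to keep the cycle balanced.

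\paragraph{Adding a vertex.}
Let $z$ be a vertex outside the current balanced cycle. If the cycle is monochromatic, replace any edge $vw$ by the path $vzw$ and query the two new edges. Otherwise, the cycle has a red edge $uv$ followed by a blue edge $vw$. Query $vz$. If it is red, replace $vw$ by $vzw$ and query $zw$. If it is blue, replace $uv$ by $uzv$ and query $uz$. In every case the new cycle is split, whatever the answers, and it has at most $k+2$ edges of each color.

\paragraph{Restoring the balance.}
Suppose that the new cycle is not balanced, say because it has $\ell\in\{k+1,k+2\}$ red edges. It then has at most $2k-1-\ell\leq k-2$ blue edges. If it has none, it is a red $C_\ell$ and we are done. Otherwise, let $y_0y_1\dots y_\ell$ be its red path, and query $y_0y_{\ell-1}$ and $y_1y_\ell$. If either is red, we again have a red $C_\ell$. If both are blue, use them in place of the red edges $y_0y_1$ and $y_{\ell-1}y_\ell$. This gives a split cycle on the same vertices, in which the red path has shrunk to $y_1\dots y_{\ell-1}$ and the blue path has gained an edge at each end. Both paths now have at most $k$ edges, so the cycle is balanced.

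\medskip

Unless we finish earlier, we arrive at a balanced cycle of length $2k-1$. It must consist of a path with $k$ edges in one color and a path with $k-1$ edges in the other. Query the edge between their common ends. Whatever its color, it closes one of the two paths into a monochromatic cycle, of length $k+1$ or $k$.

We add at most $2k-4$ vertices. We restore the balance at most $k-1$ times, since this is needed only when the cycle has more than $k$ vertices. The number of queries is therefore at most $3+2(2k-4)+2(k-1)+1\leq 6k$. \qed

\end{document}
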